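\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\widehat{\mathbb L}}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\cG}{\mathscr G}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fu}{\mathfrak u}
\newcommand{\re}[1]{\langle #1\rangle}
\newcommand{\tw}{\mathbin{\widetilde\times}}
\newcommand{\ot}{\mathbin{\widehat\otimes}}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\Aut}{Aut}
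\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Lie models of classifying fibrations without nilpotency hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be any finite connected complex and $G$ any group of homotopy classes of self homotopy equivalences of $X$. We model the classifying fibration
$$X\to B\aut_G^*(X)\to B\aut_G(X)$$
by complete differential graded Lie algebras with a group action. They consist of cochains on a quotient of $\pi_1(X)$ with coefficients in derivations of a free Lie algebra. If $\pi_1(X)$ is virtually polycyclic and the higher homotopy groups are finitely generated, we deduce that $B\aut(X)$ is rationally a homotopy orbit space $\re\fg_{h\Gamma}$, where $\fg$ is connected and $\Gamma$ acts through an arithmetic subgroup of a reductive group. The cohomology algebra of $B\aut(X)$ is then $H^*(\Gamma;H^*(\fg))$. This extends the theorem of Berglund and Zeman for simply connected complexes. We also construct a finite complex which has no model of this stronger form.
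\end{abstract}

\section*{Introduction}

By a theorem of Stasheff \cite{sta}, fibrations with fibre a finite connected complex $X$ are classified by $B\aut(X)$. More generally \cite{may}, for a subgroup $G$ of $\E(X)=\pi_0\aut(X)$, the fibration
\begin{equation}\label{univ}
X\longrightarrow B\aut_G^*(X)\longrightarrow B\aut_G(X)
\end{equation}
is universal among those with holonomy in $G$. Here $\aut_G(X)$ and $\aut^*_G(X)$ are the monoids of free and of pointed self homotopy equivalences whose free class lies in $G$.

For $X$ simply connected and $G$ trivial, (\ref{univ}) is rationally described by the derivations of a minimal model \cite{SS,sul,tan}. F\'elix, Fuentes and Murillo \cite{FFM} extended this to the case where $X$ is nilpotent and $G$ acts nilpotently on $H_*(X)$. Their model is a sequence $L\to\Der^{\mathcal G}L\to\Der^{\mathcal G}L\tw sL$ of complete differential graded Lie algebras (cdgl's). Berglund and Zeman \cite{BZ} then treated the whole of $B\aut(X)$, for $X$ simply connected, by letting an arithmetic group act on a Lie algebra of derivations. For such $X$ this solved a problem raised in \cite[\S7.3]{GHT} and \cite[\S7.2]{laz2}. A relative version, again simply connected, is in \cite{BS}.

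In this paper we remove the hypotheses on both $X$ and $G$.

Let $Y\to X$ be the regular cover associated to the Gottlieb subgroup of $\pi_1(X)$ and let $\Phi$ be its deck group. The space $Y$ is nilpotent, but usually not of finite type. Other nilpotent covers may be used instead, such as $Y=X$ when $X$ is nilpotent. Lifting equivalences to $Y$ gives an extension
$$1\to\Phi\to A\to G\to1$$
and an action of $A$ on $V=s^{-1}\widetilde H_*(Y;\Q)$. In \S\ref{sder} we define cdgl's
$$\fh=\Der^+\LL(V)\tw s\LL(V)\quad\text{and}\quad \fe=\LL(V)\tw\fh,$$
which depend only on $V$. Write $\Omega(EA;-)$ for the polynomial forms on $EA$ with the given coefficients, put
$$\D=\Omega(EA;\fh)^\Phi,$$
and let $\D^*$ be the preimage of $\D$ in $\Omega(EA;\fe)$. Thus $\D$ is a cdgl of cochains of $\Phi$ with coefficients in $\fh$. The group $G$ acts on $\D$, and $A$ acts on $\D^*$. We denote realization by $\re{\,\cdot\,}$ and the fibrewise rationalization of $X\to B\Phi$ by $X_\Q$. See \S\ref{sstat} for the precise form of the following.

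\begin{theorem}\label{A}
For every finite connected complex $X$ and every $G\subset\E(X)$, the classifying fibration {\rm(\ref{univ})} is modeled by the pullback of
$$X_\Q\longrightarrow\re{\D^*}_{hA}\longrightarrow\re\D_{hG}$$
to a covering space, with fundamental group $G$, of the component of a Maurer--Cartan element $\tau\in\D$.
\end{theorem}

The choice of this covering space plays the role of the choice of the subgroup $\mathcal G$ in \cite{FFM}. Let $\D^\tau$ be the connected cover of $\D$ with the differential perturbed by $\tau$. An immediate consequence is:

\begin{corollary}\label{corA}
For every finite connected complex $X$, the $1$-connected cover of $\D^\tau$ is a Lie model of $B\aut_1(X)$. In particular $\pi_n\aut(X)\otimes\Q\cong H_n(\D^\tau)$ for $n\ge1$.
\end{corollary}

In Theorem \ref{A} the group fixes $\tau$ only up to gauge equivalence. The models of \cite{BZ} are \emph{linear}: the group acts by automorphisms on a connected Lie algebra. Their cohomological consequences rest on this. We obtain linear models for every \emph{virtually polycyclic} complex, by which we mean that $\pi_1(X)$ is virtually polycyclic and the abelian groups $\pi_n(X)$, $n\ge2$, are finitely generated. This class contains the finite complexes with a finite nilpotent cover, which we call \emph{virtually nilpotent}, and hence those with finite fundamental group. It also contains the compact solvmanifolds, and it is closed under mapping tori of self homotopy equivalences.

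\begin{theorem}\label{B}
Let $X$ be a finite virtually polycyclic complex. There are a quotient $\Gamma=\E(X)/U$, a reductive $\Q$-group $R$, a homomorphism $\Gamma\to R(\Q)$ with arithmetic image, and a connected cdgl $\fg$ with an algebraic action of $R$, such that $B\aut_U(X)$ is $\Gamma$-equivariantly rationally equivalent to $\re\fg$. The kernel of $\Gamma\to R(\Q)$ is finitely generated and virtually abelian. It is trivial if $X$ is virtually nilpotent.
\end{theorem}

\begin{corollary}\label{corB}
For such $X$ there is an isomorphism of graded algebras
$$H^*(B\aut(X);\Q)\cong H^*\bigl(\Gamma;H^*(\fg)\bigr),$$
where $H^*(\fg)$ is the continuous Chevalley--Eilenberg cohomology.
\end{corollary}

For simply connected $X$ these are the main results of \cite{BZ}. For aspherical $X$, the group $\E(X)$ is arithmetic by the work of Baues and Grunewald \cite{BG}.

One would like a linear model for every finite complex, even with no condition on $\Gamma$. This is impossible. Note that $\re\fg$ has the fixed point $0$, and that a group which is rationally isomorphic to a nilpotent group has no nonabelian free subgroup.

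\begin{theorem}\label{C}
There is a finite connected complex $X$ with the following property. If $U$ is any normal subgroup of $\E(X)$ without nonabelian free subgroups, then no zigzag of $\E(X)/U$-equivariant rational homology equivalences joins $B\aut_U(X)$ to a space with a fixed point.
\end{theorem}

Several ideas are borrowed. Treating differentials as Maurer--Cartan elements in a Lie algebra of derivations goes back to Schlessinger and Stasheff \cite{SS}; see also \cite{FFM3}. The twisted products and the use of a filtration of $V$ come from \cite{tan,FFM}, and actions of simplicial gauge groups are used in \cite{ber2}. Proposition \ref{descent} is a form of Hinich's descent theorem \cite{hin}. The passage to a reductive quotient is due to Sullivan \cite[p.~314]{sul} and to \cite{BZ}, and our deduction of Corollary \ref{corB} from Theorem \ref{B} follows \cite{BZ}.

\medskip

In \S\ref{sprel} we collect what we need on realizations and spaces of sections. In \S\ref{sder} we model the universal fibration with a nilpotent rational fibre, which need not be of finite type. Section \ref{sstat} contains the precise statements of Theorems \ref{A} and \ref{B}, which are proved in \S\ref{sA} and \S\ref{sB}. In \S\ref{sex} we prove Corollary \ref{corB} and Theorem \ref{C}.

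\section{Complete Lie algebras and spaces of sections}\label{sprel}

We work over $\Q$ with homological gradings, so a $p$-form has degree $-p$. Spaces are simplicial sets, made fibrant when needed. For a group $A$, $EA$ is the contractible simplicial set with $n$-simplices $A^{n+1}$, and $Z_{hA}=Z\times_AEA$. We write $\aut(E/K)$ for the monoid of fibrewise self equivalences of a fibration $E\to K$. If its fibre is $Y$, the classification of fibrations identifies $B\aut(E/K)$ with the corresponding component of $\map(K,B\aut(Y))$. For localization, plain and fibrewise, see \cite{BK,HMR}.

A cdgl is a dgl $M$ with a filtration $M=F^1\supset F^2\supset\cdots$ by subcomplexes such that $[F^p,F^q]\subset F^{p+q}$ and $M=\varprojlim M/F^n$. With $\Omega_n$ the polynomial forms on $\Delta^n$, we put
$$\re M=\MC(\Omega_\bullet\ot M).$$
This is equivalent to the realization used in \cite{BFMT,FFM}. For $\tau\in\MC(M)$ let $d_\tau=d+\ad_\tau$, and let $M^\tau$ be the sub cdgl of $(M,d_\tau)$ formed by $M_{>0}$ and the cycles of degree $0$. The group $M_0$, with the Baker--Campbell--Hausdorff product, acts on $\MC(M)$ by the gauge action
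\begin{equation}\label{gauge}
x\cdot\tau=\tau-\frac{e^{\ad_x}-1}{\ad_x}(d_\tau x).
\end{equation}
We use the following standard facts \cite{ber1,BFMT,DR,get,hin}. The first two also hold for complete $L_\infty$-algebras.
\begin{itemize}
\item[(F1)] A morphism which is surjective on each $F^n$ realizes to a Kan fibration.
\item[(F2)] A morphism which is a quasi-isomorphism on each $F^n/F^{n+1}$ realizes to a weak equivalence.
\item[(F3)] $\pi_0\re M$ is the set of gauge classes. Translation by $\tau$ is a weak equivalence from $\re{M^\tau}$ to the component of $\tau$, and $\pi_{n+1}\re{M^\tau}\cong H_n(M^\tau)$ as groups, for $n\ge0$.
\end{itemize}

\begin{lemma}\label{orbit}
The simplicial gauge group $\cG(M)=(\Omega_\bullet\ot M)_0$ is contractible, and the orbit of a vertex of $\re M$ is its component.
\end{lemma}

\begin{proof}
Each simplicial vector space $\Omega^p_\bullet$ is contractible, so $\cG(M)$ is the limit of a tower of surjections of contractible simplicial vector spaces. In particular orbits are connected. By (F2) and (F3) applied to $M\to\Omega_n\ot M$, every $n$-simplex is gauge equivalent to a constant one. Constant simplices in the same component are gauge equivalent by (F3).
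\end{proof}

Consider functors $\mathcal F$ from nilpotent dgl's with an action of a fixed group to simplicial sets. Call $\mathcal F$ \emph{exact} if $\mathcal F(0)$ is a point, $\mathcal F$ takes kernels to fibres, and $\mathcal F$ takes central extensions to Kan fibrations, which are weak equivalences when the kernel is acyclic. We extend $\mathcal F$ to cdgl's by $\mathcal F(M)=\varprojlim\mathcal F(M/F^n)$. Realization is exact by (F1) and (F2).

\begin{lemma}\label{compare}
A natural transformation of exact functors which is a weak equivalence on abelian dgl's is a weak equivalence on all cdgl's.
\end{lemma}

\begin{proof}
By passing to limits of towers of fibrations we may assume $M$ nilpotent, and we induct on its class. Let $W$ be the last nonzero term of its lower central series. Let $M'=M\oplus sW$, with $sW$ central and $d(sw)=w-sdw$. Then $M'\to M/W$ is a central extension with acyclic kernel, so the claim holds for $M'$. The projection of $M'$ onto the abelian dgl $sW$ is a composite of central extensions, with kernel $M$. Hence $\mathcal F(M)$ is the homotopy fibre of $\mathcal F(M')\to\mathcal F(sW)$, and the claim holds for $M$.
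\end{proof}

For a simplicial set $K$ let $\Omega(K;M)$ be the cdgl of simplicial maps $K\to\Omega_\bullet\ot M$, filtered by the $\Omega(K;F^n)$. Its Maurer--Cartan elements are the maps $K\to\re M$.

\begin{proposition}\label{descent}
Let a group $\Phi$ act on a cdgl $M$, and freely on $K$. Multiplication of forms gives a natural weak equivalence
$$\re{\Omega(K;M)^\Phi}\stackrel{\simeq}{\longrightarrow}\map(K,\re M)^\Phi.$$
\end{proposition}

\begin{proof}
Forms extend from the boundary of a simplex and the action is free. Induction on skeleta therefore shows that $\Omega(K;-)^\Phi$ preserves short exact sequences and acyclicity. So both sides are exact functors of $M$, and we may assume $M$ abelian. They are then the cycles of degree $-1$ in the simplicial chain complexes $\Omega_\bullet\otimes\Omega(K;M)^\Phi$ and $\Omega(\Delta^\bullet\times K;M)^\Phi$.

Let $W_\bullet$ be either of these. In each chain degree it is a contractible simplicial vector space, and its simplicial operators are quasi-isomorphisms. The two exact sequences relating cycles, boundaries and homology give natural isomorphisms $\pi_0Z_k(W_\bullet)\cong H_k(W_0)$ and $\pi_jZ_k(W_\bullet)\cong\pi_{j-1}Z_{k+1}(W_\bullet)$. Thus $\pi_jZ_{-1}(W_\bullet)\cong H_{j-1}(W_0)$. The two complexes agree in simplicial degree $0$, and the result follows.
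\end{proof}

The next result is essentially due to M\o ller \cite{mol}; see \cite{HMR} for trivial fibrations.

\begin{lemma}\label{sections}
Let $P\to E\to K$ be a fibration with nilpotent fibre over a connected complex with finite skeleta, and let $E_\Q$ be its fibrewise rationalization. Assume that $K$ is finite or that $P$ has finitely many nonzero homotopy groups. Then the components of the space of sections $\Sec(E)$ are nilpotent, and $\Sec(E)\to\Sec(E_\Q)$ rationalizes each of them. If the homotopy groups of $P$ are finitely generated, so are those of each component, and this map is finite-to-one on $\pi_0$.
\end{lemma}

\begin{proof}
Refine the fibrewise Postnikov tower by the lower central series of the action of $\pi_1(P)$. The fibre of a stage $E_i\to E_{i-1}$ is a $K(\mathcal M,j)$, where the local system $\mathcal M$ of abelian groups comes from $K$. So $\Sec(E_i)$ is the homotopy fibre of a map from $\Sec(E_{i-1})$ to a simplicial abelian group with homotopy groups $H^{j+1-*}(K;\mathcal M)$. These groups commute with $\otimes\,\Q$, and are finitely generated if $\mathcal M$ is. The components of $\Sec(E_i)$ over that of a section $f$, if there are any, form a torsor under the cokernel of $\pi_1(\Sec(E_{i-1}),f)\to H^j(K;\mathcal M)$. All the assertions follow for $E_i$ by induction, from the exactness of rationalization. By hypothesis the tower $\Sec(E_i)$ stabilizes in every range of degrees.
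\end{proof}

\section{Derivations of positive weight and nilpotent fibres}\label{sder}

Fix a finite dimensional nilpotent complex $Y$, not necessarily of finite type, and a finite decreasing filtration of $\widetilde H_*(Y;\Q)$ by graded subspaces. The trivial filtration suffices for Theorem \ref{A}. Write the desuspension of the associated graded space as
$$V=\bigoplus V_k^i,\qquad 0\le k\le m,\quad 0\le i<q,$$
where $k$ is the degree and $i$ the filtration index. Let $\GL(V)=\prod\GL(V^i_k)$.

Put $c=q(m+1)$ and give $V^i_k$ the \emph{weight} $c+qk+i$. This extends additively to the complete free Lie algebra $\LL=\LL(V)$ and to its continuous derivations $\Der\LL\cong\Hom(V,\LL)$. Generators have weight less than $2c$ and brackets have weight at least $2c$. Hence the Lie algebra $\Der^+\LL$ of derivations of positive weight consists of:
\begin{itemize}
\item all derivations of positive degree;
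\item those of degree $0$ whose linear part strictly raises $i$;
\item those of negative degree with zero linear part.
\end{itemize}

\begin{definition}
Let $\fe=\LL\oplus\Der^+\LL\oplus s\LL$. The first two summands are sub Lie algebras with zero differential and, for $x,y\in\LL$ and $\theta\in\Der^+\LL$,
$$[\theta,x]=\theta(x),\quad[\theta,sx]=(-1)^{|\theta|}s\theta(x),\quad[sx,y]=[sx,sy]=0,\quad Dsx=\ad_x-x.$$
Let $\fh=\Der^+\LL\tw s\LL$ be the quotient of $\fe$ by the ideal $\LL$.
\end{definition}

Give $sx$ the weight of $x$. Then $\fe$ and $\fh$ are the products of their components of weight $w\ge1$, and $D$ preserves weights. So they are cdgl's, and $\re\fe\to\re\fh$ is a $\GL(V)$-equivariant Kan fibration.

After splitting the filtration, the minimal Lie model of $Y$ has the form $L=(\LL,d)$ with $d$ decomposable \cite[\S8.4]{BFMT}. The unit of the adjunction gives a map $\eta\colon Y\to\re L$, that is, an element of $\Omega(Y;L)$. Its linear part $\eta_1\in\Omega(Y;V)$ represents the identification $\widetilde H_*(Y;\Q)\cong sV$. By \cite[Theorem 0.1]{FFM2}, which has no finite type hypothesis, $\eta$ is the Bousfield--Kan $\Q$-completion. Thus $\re L\simeq Y_\Q$.

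Now $d$ is a vertex of $\re\fh$, and the fibre of $\re\fe$ over it is $\re L$. Let $\mathcal O\subset\re\fh$ be the union of the $\GL(V)$-translates of the component of $d$. Let $\aut^F(Y_\Q)$ be the monoid of self equivalences which map each term of the homology filtration onto itself.

\begin{proposition}\label{moduli}
The fibration $(\re\fe|_{\mathcal O})_{h\GL(V)}\to\mathcal O_{h\GL(V)}$ is equivalent to the universal fibration with fibre $Y_\Q$ over $B\aut^F(Y_\Q)$. The projection of its base to $B\GL(V)$ classifies the action on $V$.
\end{proposition}

\begin{proof}
The underlying graded Lie algebra of $\fh$ is a subalgebra of $\fe$. So $\cG=\cG(\fh)\rtimes\GL(V)$ acts compatibly on $\re\fe$ and $\re\fh$. An $n$-simplex of $\cG$ is uniquely a product $e^{sb}\varphi$, where $b\in(\Omega_n\ot\LL)_{-1}$ and $\varphi$ is an $\Omega_n$-linear Lie automorphism of $\Omega_n\ot\LL$. The restriction of $\varphi$ to $V$ is any element of $(\Omega_n\ot\Hom(V,\LL))_0$ which is an element of $\GL(V)$ plus terms of positive weight.

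Let $\nabla_0$ be the differential of $\Omega_n\ot L$, let $d_\Omega$ be that of $\Omega_n$, and put $\nabla=\varphi\nabla_0\varphi^{-1}$. Formula (\ref{gauge}) gives
$$e^{sb}\varphi\cdot d=(\nabla-d_\Omega-\ad_b)+s\bigl(\nabla b-\tfrac12[b,b]\bigr).$$
Hence the stabilizer $\mathscr S$ of $d$ consists of the pairs with
\begin{equation}\label{stab}
\nabla_0b+\tfrac12[b,b]=0\quad\text{and}\quad\varphi\nabla_0=(\nabla_0+\ad_b)\varphi.
\end{equation}
By (\ref{gauge}) in $\fe$, it acts on the fibre $\re L$ by $z\mapsto b+\varphi(z)$. By Lemma \ref{orbit}, $\mathcal O=\cG/\mathscr S$ and $\GL(V)\to\cG$ is a weak equivalence. So $\re\fe|_{\mathcal O}=\cG\times_{\mathscr S}\re L$, and our fibration is equivalent to $\re L_{h\mathscr S}\to B\mathscr S$. It remains to see that the action map $\mathscr S\to\aut\re L$ is a weak equivalence onto $\aut^F\re L$.

For a nilpotent dgl $M$ let $\mathcal F(M)_n$ be the set of pairs
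$$(b,\varphi)\in\MC(\Omega_n\otimes M)\times\bigl(\Omega_n\otimes\Hom(V,M)\bigr)_0$$
such that $\varphi$ extends to a dgl morphism $L\to(\Omega_n\otimes M,d_b)$. These conditions are the Maurer--Cartan equations of the convolution $L_\infty$-algebra $\Hom(\Q\oplus sV,M)$, cf.\ \cite{laz1}. Its differential is that of $M$, and its higher operations are sums of iterated brackets in $M$. So $\mathcal F(M)=\re{\Hom(\Q\oplus sV,M)}$, and $\mathcal F$ is exact by (F1) and (F2).

The formula $z\mapsto b+\varphi(z)$ and precomposition with $\eta$ give natural maps
$$\mathcal F(M)\longrightarrow\map(\re L,\re M)\longrightarrow\map(Y,\re M).$$
For $M$ abelian, the composite is the realization of the quasi-isomorphism
$$\Hom(\Q\oplus sV,M)\to\Omega(Y;M),\qquad(b,\varphi)\mapsto b+\varphi(\eta_1),$$
followed by the equivalence of Proposition \ref{descent}. By Lemma \ref{compare} the composite is a weak equivalence for $M=L$. Since $\eta$ is a rationalization, so is $\mathcal F(L)\to\map(\re L,\re L)$.

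Finally, let $(b,\varphi)\in\mathcal F(L)_n$. As $d$ and $\ad_b$ are decomposable, the linear part of $\varphi$ is a cycle in $\bigoplus_p\Omega^p_n\otimes\End_p(V)$. The terms with $p\ge1$ have positive weight. The term with $p=0$ is constant, and it is the map induced on $\widetilde H_*(Y;\Q)\cong sV$. By (\ref{stab}), $\mathscr S$ is the union of the components of $\mathcal F(L)$ on which this constant preserves the filtration and induces an element of $\GL(V)$. This proves both assertions.
\end{proof}

\section{Nilpotent covers and classifying fibrations}\label{sstat}

Let $X$ be a finite connected pointed complex, let $\pi=\pi_1(X)$, and let $\E^*(X)=\pi_0\aut^*(X)$. The evaluation fibration gives an exact sequence
$$1\to J\to\pi\to\E^*(X)\to\E(X)\to1,$$
in which $J$ is the Gottlieb group.

\begin{definition}
A subgroup $N\subset\pi$ is \emph{admissible} if it contains $J$, it is invariant under $\E^*(X)$, and the associated cover $Y$ of $X$ is nilpotent.
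\end{definition}

The group $J$ is always admissible, because it acts trivially on all the homotopy groups of $X$. If $X$ is nilpotent, so is $\pi$.

Fix an admissible $N$ and put $\Phi=\pi/N$. Given $G\subset\E(X)$, let $A$ be the preimage of $G$ in $\E^*(X)$ modulo the image of $N$. Since $J\subset N$, it is an extension of $G$ by $\Phi$. Lifting pointed equivalences defines $A\to\E(Y)$, and $\Phi$ acts by deck transformations. Fix an $A$-invariant finite filtration of $\widetilde H_*(Y;\Q)$ and form $V$, $\fh$ and $\fe$ as in \S\ref{sder}. With the diagonal actions of $A$, define
$$\D=\Omega(EA;\fh)^\Phi,\qquad\D^*=\D\times_{\Omega(EA;\fh)}\Omega(EA;\fe).$$
Let $r\colon X\to X_\Q$ be the fibrewise rationalization of $Y\to X\to B\Phi$. The precise form of Theorem \ref{A} is:

\begin{theorem}\label{A2}
There are $\tau\in\MC(\D)$, with $G$-invariant gauge class, and a map of fibration sequences
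$$\xymatrix{X\ar[r]\ar[d]_r&B\aut^*_G(X)\ar[r]\ar[d]&B\aut_G(X)\ar[d]^\kappa\\
X_\Q\ar[r]&\re{\D^*}_{hA}\ar[r]&\re\D_{hG},}$$
where the lower fibre is taken over $\tau$, such that $\kappa$ is a map over $BG$ which rationalizes $\pi_n$ for every $n\ge2$.

Consequently $\pi_1(\kappa)$ is a splitting $\sigma$ of the extension
$$1\to H_0(\D^\tau)\to\pi_1(\re\D_{hG},\tau)\to G\to1,$$
and the lift of $\kappa$ to the cover associated to $\sigma(G)$ is the fibrewise rationalization of $B\aut_G(X)\to BG$.
\end{theorem}

Corollary \ref{corA} follows by (F3).

\begin{rem}
(1) By Lemma \ref{orbit}, the component of $\tau$ in $\re\D_{hG}$ is the classifying space of the stabilizer of $\tau$ in $\cG(\D)\rtimes G$. So $\aut_G(X)$ is modeled by the union of the components of this simplicial group indexed by $\sigma(G)$.

(2) Suppose that $X$ is nilpotent and $G$ acts nilpotently on $H_*(X)$. Take $N=\pi$ and the lower central series of the action. Then $\Phi=1$, $\D\simeq\fh$, and $G$ acts trivially on $\fh$. The cdgl $\fh^d$ is the one denoted $\Der^{\mathcal K}L\tw sL$ in \cite{FFM}, and $\sigma$ amounts to a homomorphism $G\to H_0(\fh^d)$. The model of \cite{FFM} is the sub cdgl of $\fh^d$ determined by the rationalization of its image.
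\end{rem}

Let $U'$ be a uniquely divisible nilpotent group. We call a homomorphism $U\to U'$ a \emph{lattice} if it has finite kernel and finitely generated image, and every element of $U'$ has a positive power in the image. The precise form of Theorem \ref{B} is:

\begin{theorem}\label{B2}
Let $X$ be a finite virtually polycyclic complex. There are a quotient $\Gamma=\E(X)/U$, a reductive $\Q$-group $R$, not necessarily connected, a homomorphism $\Gamma\to R(\Q)$ and a connected cdgl $\fg$ such that:
\begin{itemize}
\item[\rm(i)] $R$ acts on $\fg$, each $\fg/F^w$ is a finite dimensional algebraic representation, and $\re\fg$ is nilpotent of finite rational type.
\item[\rm(ii)] The image of $\Gamma$ in $R(\Q)$ is arithmetic. The kernel is finitely generated and virtually abelian, and it is trivial if $X$ is virtually nilpotent.
\item[\rm(iii)] There is a map $B\aut(X)\to\re\fg_{h\Gamma}$ over $B\Gamma$. The map of fibres $B\aut_U(X)\to\re\fg$ is a lattice on $\pi_1$, rationalizes the higher homotopy groups, and is an isomorphism on rational homology.
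\end{itemize}
\end{theorem}

The cdgl $\fg$ is explicit, see (\ref{defg}). For virtually nilpotent $X$ it is the connected cover of $(\Der^+L\tw sL)^\Phi$, where $L$ is an equivariant minimal model of a finite nilpotent cover.

\section{Modeling the classifying fibration of a finite complex}\label{sA}

Write $B=B\aut_G(X)$ and $B^*=B\aut_G^*(X)$, and let $\widetilde B$ be the universal cover of $B$. The group $A$ acts on $\widetilde B$ through $G$. Put
$$B'=\widetilde B_{hA}\simeq B\times_{BG}BA.$$
The projection $\pi_1(B^*)\to A$ factors the classifying fibration as $B^*\to B'\to B$. On fibres over $B$ the first map is $X\to B\Phi$. So we have a fibration sequence
\begin{equation}\label{Yfib}
Y\longrightarrow B^*\longrightarrow B',
\end{equation}
whose holonomy is the homomorphism $\pi_1(B')=A\to\E(Y)$ of \S\ref{sstat}. Its restriction to $\widetilde B_{h\Phi}=\widetilde B\times B\Phi$ is classified by a map
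$$\lambda\colon\widetilde B\longrightarrow\map(B\Phi,B\aut(Y)),$$
which does not depend on $G$.

\begin{lemma}\label{cover}
The map $\lambda$ is a universal cover of the component $B\aut(X/B\Phi)$. For $G=\E(X)$, the fundamental group of this component is the centralizer $C$ of $\Phi$ in $A$.
\end{lemma}

\begin{proof}
Take $G=\E(X)$. Since $N$ is invariant, every space equivalent to $X$ has a canonical aspherical quotient equivalent to $B\Phi$. This defines the map $B\to B\aut(B\Phi)$ which classifies $B'\to B$. Its homotopy fibre classifies spaces equivalent to $X$ together with an identification of their quotient with $B\Phi$. So $B\aut(X/B\Phi)$ is a component of that fibre.

The map factors as $B\to BG\to B\aut(B\Phi)$. The second arrow classifies the extension $A$, and the components of its homotopy fibre are equivalent to $BC$. We obtain a fibration sequence $\widetilde B\to B\aut(X/B\Phi)\to BC$ whose first map is $\lambda$.
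\end{proof}

\begin{proof}[Proof of Theorem \ref{A2}]
Rationalize (\ref{Yfib}) fibrewise. Its holonomy preserves the filtration, so by Proposition \ref{moduli} it is classified by a map $B'\to\mathcal O_{h\GL(V)}$. The composite to $B\GL(V)$ factors through $BA$. We thus obtain a map $B'\to\mathcal O_{hA}$ over $BA$, that is, an $A$-map
$$\gamma\colon\widetilde B\times EA\longrightarrow\mathcal O\subset\re\fh.$$
Since $\Phi$ acts trivially on $\widetilde B$, the adjoint of $\gamma$ is a $G$-map
$$\widetilde\kappa\colon\widetilde B\longrightarrow\map(EA,\re\fh)^\Phi.$$
By Proposition \ref{descent}, the target is $G$-equivariantly weakly equivalent to $\re\D$. Taking homotopy orbits defines $\kappa\colon B\to\re\D_{hG}$ over $BG$. Choose $\tau$ in the component which receives $\widetilde B$. This component is $G$-invariant.

Next we compute on homotopy groups. By Proposition \ref{moduli}, $\map(EA,\mathcal O)^\Phi$ is a homotopy fibre of
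\begin{equation}\label{fibreGL}
\map(B\Phi,B\aut^F(Y_\Q))\longrightarrow\map(B\Phi,B\GL(V)),
\end{equation}
whose target has aspherical components. Moreover $B\aut^F(Y_\Q)\to B\aut(Y_\Q)$ is a covering. Hence on $\pi_n$, for $n\ge2$, $\widetilde\kappa$ is identified with
$$\widetilde B\stackrel{\lambda}{\longrightarrow}B\aut(X/B\Phi)\longrightarrow B\aut(X_\Q/B\Phi).$$
The first map is an isomorphism on these groups by Lemma \ref{cover}. After looping, the second is, on identity components, the map of spaces of maps over $B\Phi$
$$\map_{B\Phi}(X,X)\longrightarrow\map_{B\Phi}(X,X_\Q)\simeq\map_{B\Phi}(X_\Q,X_\Q).$$
This is a rationalization by Lemma \ref{sections}, applied to $Y\to X\times_{B\Phi}X\to X$, whose base is finite. So $\kappa$ rationalizes $\pi_n$ for $n\ge2$.

It remains to identify the total space. By definition, $\re{\D^*}\to\re\D$ is the pullback of the fibration $\re{\Omega(EA;\fe)}\to\re{\Omega(EA;\fh)}$. By Proposition \ref{descent} for the trivial group, evaluation $\re{\Omega(EA;M)}\times EA\to\re M$ is an $A$-equivariant weak equivalence for $M=\fe$ and $M=\fh$. Thus $\re{\D^*}_{hA}\to\re\D_{hA}$ is the homotopy pullback of $\re\fe_{hA}\to\re\fh_{hA}$ along evaluation. By the definition of $\gamma$, its further pullback to $B'=\widetilde B_{hA}$ is the fibrewise rationalization of (\ref{Yfib}). Also, $B'\to B$ is the pullback of $\re\D_{hA}\to\re\D_{hG}$ along $\kappa$. Pasting these two squares gives the diagram of the statement, with $r$ on the fibres.
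\end{proof}

\section{Linear models of virtually polycyclic complexes}\label{sB}

In this section $X$ is finite and virtually polycyclic, and $G=\E(X)$. We use the following results.
\begin{itemize}
\item[(R1)] A group acting on a nilpotent space by pointed homotopy classes of equivalences acts nilpotently on each homotopy group if and only if it does so on each integral homology group \cite[Theorem 2.1]{hil}.
\item[(R2)] A virtually polycyclic group has a largest nilpotent normal subgroup, and the quotient is virtually abelian. Solvable subgroups of $\GL_n(\Z)$ are polycyclic \cite[Chapters 1 and 2]{seg}.
\item[(R3)] Let $Y'$ be nilpotent, with finitely generated homotopy groups which vanish above degree $n$. Then $\E(Y'_\Q)$ is the group of rational points of a linear algebraic group, which acts algebraically on $H_{\le n}(Y';\Q)$ with unipotent kernel. The map $\E(Y')\to\E(Y'_\Q)$ has finite kernel and arithmetic image \cite[Theorems 6.1 and 10.3]{sul}; see also \cite[Appendix]{gol}.
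\item[(R4)] A surjection of linear algebraic $\Q$-groups takes arithmetic subgroups to arithmetic subgroups \cite[Theorem 6]{bor}. The inclusion of an arithmetic subgroup in the rational points of a unipotent group is a lattice \cite[\S2.2]{BZ}.
\end{itemize}

Apply (R2) to $\widetilde H_*(\widetilde X;\Z)\rtimes\pi$. Its largest nilpotent normal subgroup has the form $\widetilde H_*(\widetilde X;\Z)\rtimes N$. By (R1), $N$ is the largest normal subgroup of $\pi$ whose cover $Y$ is nilpotent. So $N$ is admissible, $H_*(Y;\Z)$ is finitely generated, and $\Phi$ is finitely generated and virtually abelian. If $X$ is virtually nilpotent, $\Phi$ is finite.

Choose a characteristic free abelian subgroup $\Phi_0\subset\Phi$ of finite index and put $W=\Phi_0\otimes\Q$. Choose the filtration of $H=\widetilde H_*(Y;\Q)$ so that $V$ is a semisimple $A$-module. Let $\Lambda$ and $\overline\Phi$ be the images of $A$ and $\Phi$ in $\GL(V)$, and define
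$$\Gamma=\Lambda/\overline\Phi=G/U.$$

\begin{lemma}\label{rigid}
\begin{itemize}
\item[\rm(i)] $\Phi\to\overline\Phi$ has finite kernel. So $\Phi_0$ embeds as a normal subgroup of $\Lambda$.
\item[\rm(ii)] $\Lambda$ acts on $W$ through a finite group, and $\Phi C$ has finite index in $A$.
\item[\rm(iii)] The inclusion $\Phi_0\to W$ extends to a crossed homomorphism $t\colon\Lambda\to W$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\Phi_1\subset\Phi_0$ be the subgroup acting trivially on $V$ and on the torsion of $H_*(Y;\Z)$. It is normal in $\Phi$, has finite index in the kernel, and acts nilpotently on $H_*(Y;\Z)$. By (R1), its preimage $N_1\subset\pi$ acts nilpotently on all homotopy groups of $Y$, including $N$. As $N_1/N$ is abelian, the cover associated to $N_1$ is nilpotent. Hence $N_1=N$ and $\Phi_1=1$.

(ii) By Clifford's theorem $\Phi_0$ acts semisimply on $V$. So $V\otimes\mathbb C=\bigoplus V_\chi$ for finitely many characters $\chi$, which separate the elements of $\Phi_0$. The group $\Lambda$ permutes these characters. Hence the centralizer $\Lambda_0$ of $\Phi_0$ has finite index in $\Lambda$. The automorphisms of $\Phi$ which are trivial on $\Phi_0$ and on $\Phi/\Phi_0$ form, modulo conjugations by $\Phi_0$, the finite group $H^1(\Phi/\Phi_0;\Phi_0)$. So $A$ has finite image in $\Out(\Phi)$, and the kernel of this map is $\Phi C$.

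(iii) The determinants on the $V_\chi$ give a homomorphism from $\Lambda_0$ to an abelian group. It is injective on $\Phi_0$, since an element of the kernel is semisimple with roots of unity as eigenvalues. As $W$ is divisible, $\Phi_0\to W$ extends to a homomorphism $\Lambda_0\to W$. Its transfer to $H^1(\Lambda;W)$, divided by $[\Lambda:\Lambda_0]$, restricts to the inclusion on $\Phi_0$.
\end{proof}

The Zariski closure $\widehat R$ of $\Lambda$ in $\GL(V)\times\GL(W)$ has a faithful semisimple representation, so it is reductive. Let $T\subset\widehat R$ be the closure of $\overline\Phi$ and put $R=\widehat R/T$. With the dual $W^\sharp$ in degree $-1$ and zero differential on the exterior algebra $\land W^\sharp$, define
$$\fm=(\land W^\sharp\otimes\fh)^\Phi.$$
Each weight component $\fm(w)$ is a finite dimensional algebraic representation of $R$. The group $G$ acts through $\Gamma\to R(\Q)$, which has Zariski dense image.

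\begin{lemma}\label{small}
There is a $G$-equivariant cdgl morphism $\fm\to\D$ which is a quasi-isomorphism in each weight.
\end{lemma}

\begin{proof}
Regard $t$ as a function on $A$. To $\xi\in W^\sharp$ assign the closed $1$-form on $EA$ whose value on the simplex $(a_0,\dots,a_n)$ is $\sum_i\xi(t(a_i))\,du_i$, where the $u_i$ are barycentric coordinates. Since $t$ is a crossed homomorphism and $\sum du_i=0$, this defines an $A$-equivariant cdga morphism $\land W^\sharp\to\Omega(EA;\Q)$. It has $\Phi_0$-invariant image and induces the isomorphism $\land W^\sharp\cong H^*(\Phi_0;\Q)$.

Each weight component of $\fh$ is a finite complex of semisimple $\Phi_0$-modules. A nontrivial simple module over the abelian group $\Phi_0$ has no cohomology. So $(\land W^\sharp\otimes\fh)^{\Phi_0}\to\Omega(EA;\fh)^{\Phi_0}$ is a quasi-isomorphism in each weight. Now take invariants under the finite group $\Phi/\Phi_0$.
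\end{proof}

\begin{lemma}\label{fixed}
Every $G$-invariant gauge class of $\fm$ contains an $R$-invariant element.
\end{lemma}

\begin{proof}
By density, each $\fm(w)$ is a semisimple $G$-module whose invariants are those of $R$. Let $\tau=\sum\tau_w$ lie in the class, and suppose that $\tau_1,\dots,\tau_{w-1}$ are invariant. By (\ref{gauge}), $x\cdot\tau\equiv\tau$ modulo $F^w$ if and only if $d_\tau x\in F^w$. In that case $(x\cdot\tau)_w=\tau_w-(d_\tau x)_w$. The subspace
$$Q_w=\{(d_\tau x)_w:\ x\in\fm_0,\ d_\tau x\in F^w\}$$
depends only on $\tau_1,\dots,\tau_{w-1}$, so it is a $G$-submodule.

For $g\in G$, the element $g\tau$ is gauge equivalent to $\tau$ and congruent to it modulo $F^w$. Thus $g\tau_w-\tau_w\in Q_w$. By semisimplicity, $\tau_w+Q_w$ contains an invariant element. So a gauge transformation makes $\tau_w$ invariant without changing the lower weights.

In the limit we get an invariant Maurer--Cartan element $\tau'$ which is gauge equivalent to the original $\tau$ in every $\fm/F^w$. The gauge transformations from $\tau$ to $\tau'$ in $\fm/F^w$ form a torsor under the group of $d_\tau$-cycles of degree $0$. These cycles form a tower of finite dimensional vector spaces and linear maps. So the tower of torsors satisfies the Mittag-Leffler condition, and its limit is nonempty.
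\end{proof}

By these lemmas and (F2) we may take the element $\tau$ of Theorem \ref{A2} to be an $R$-invariant element of $\fm$. Define
\begin{equation}\label{defg}
\fg=\fm^\tau=\bigl((\land W^\sharp\otimes\fh)^\Phi\bigr)^\tau.
\end{equation}
Then $\kappa$ gives a map over $B\Gamma$,
\begin{equation}\label{themap}
B\aut(X)\longrightarrow\re\fg_{hG}\longrightarrow\re\fg_{h\Gamma},
\end{equation}
which rationalizes $\pi_n$ for $n\ge2$.

To study fundamental groups, recall that $C=\pi_0\aut(X/B\Phi)$ and put $C'=\pi_0\aut(X_\Q/B\Phi)$. Let $\rho$ denote the action of either group on $H$. Let $H_\Z\subset H$ be the image of integral homology.

\begin{lemma}\label{integral}
The group $\ker(\rho|_{C'})$ is nilpotent and uniquely divisible, and $\ker(\rho|_C)\to\ker(\rho|_{C'})$ is a lattice. Moreover, $\rho(C)$ has finite index in $\rho(C')\cap\GL(H_\Z)$.
\end{lemma}

\begin{proof}
Let $Y'$ be the $n$th Postnikov section of $Y$, with $n>\dim X$. Taking fibrewise $n$th Postnikov sections does not change $\E(Y)$, $\E(Y_\Q)$, $C$ or $C'$. Let $I\subset\E(Y)$ and $I'\subset\E(Y_\Q)$ be the kernels of the actions on $H_*(Y;\Z)$ and on $H$. By (R3) and (R4), $I\to I'$ is a lattice, and
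\begin{equation}\label{comm}
\E(Y)/I\longrightarrow\bigl(\E(Y_\Q)/I'\bigr)\cap\GL(H_\Z)
\end{equation}
has finite kernel and image of finite index.

The space $P=B\aut_I(Y')$ is nilpotent, cf.\ \cite{DZ}. Indeed, $I$ is nilpotent by that paper. The groups $\pi_j\aut(Y')=\pi_j\map(Y,Y')$, $j\ge1$, have natural finite filtrations with subquotients of groups $H^*(Y;\mathcal M)$ as quotients, where $\mathcal M$ runs through the layers of the refined Postnikov tower. On these the action is nilpotent by (R1). Moreover $P$ has finitely many nonzero homotopy groups. By Lemma \ref{sections} they are finitely generated and $P_\Q\simeq B\aut_{I'}(Y'_\Q)$.

Consider the map $\map(B\Phi,B\aut(Y'))\to\map(B\Phi,B(\E(Y)/I))$, with base point $f$ given by $X$. The relevant component of the target is $BZ$, where $Z$ is the centralizer of $\Phi$ in $\E(Y)/I$. The fibre is the space $\Sigma$ of sections of a fibration over $B\Phi$ with fibre $P$. With primes for the rational analogues, we get a map of exact sequences
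$$\xymatrix@R=1.2em{1\ar[r]&\pi_1(\Sigma,f)\ar[r]\ar[d]&C\ar[r]\ar[d]&Z_{[f]}\ar[r]\ar[d]&1\\
1\ar[r]&\pi_1(\Sigma',f')\ar[r]&C'\ar[r]&Z'_{[f']}\ar[r]&1,}$$
where the groups on the right are stabilizers of components.

Since $B\Phi$ has finite skeleta, Lemma \ref{sections} shows that the left arrow is the rationalization of a finitely generated nilpotent group. Its target is $\ker(\rho|_{C'})$, and its source has finite index in $\ker(\rho|_C)$. This proves the first assertion.

As $\Phi$ is finitely generated, its action on $H$ has only finitely many lifts through (\ref{comm}). Hence $Z\to Z'\cap\GL(H_\Z)$ has image of finite index. By Lemma \ref{sections}, finitely many components of $\Sigma$ map to $[f']$. The preimage of $Z'_{[f']}$ in $Z$ permutes them, so it contains $Z_{[f]}$ with finite index. Since $Z'_{[f']}=\rho(C')$, the second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B2}]
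The homotopy fibre of (\ref{fibreGL}) is equivalent to a union of components of $\re\fm$. The fundamental group of the base is the centralizer of $\overline\Phi$ in $\GL(V)$, and it acts on $\fm$ through $\fh$. It follows that $U'=H_0(\fg)$ is the subgroup of $C'$ which preserves the filtration and acts trivially on $V$.

The component of $\tau$ in $\land^0W^\sharp\otimes\fh$ is a differential $d$ on $\LL$, and $\re{(\LL,d)}$ is the fibre of $X_\Q$ over the base point. Use it to identify $H$ with $sV$. Then $\rho(U')=\exp\fu$, where $\fu\subset\End_0(V)$ is the Lie algebra of linear parts of the $\land^0$-components of elements of $\fg_0$. Its elements strictly raise the filtration.

Let $\Lambda_C\subset\GL(V)$ be the image of $C$, and let $R_C$ be its Zariski closure. Since $C$ acts trivially on $W$, the group $R_C$, acting through $\fh$, fixes $\tau$. So it normalizes $\fu$, and $R_C(\Q)$ lifts to $C'$ with its given action on $H=sV$. The algebraic subgroup $S=\exp\fu\rtimes R_C$ of $\GL(H)$ therefore satisfies
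$$\rho(C)\subset S(\Q)\subset\rho(C').$$
By Lemma \ref{integral}, $\rho(C)$ is arithmetic in $S$. By (R4), $\Lambda_C$ is arithmetic in $R_C$, and $\rho(C)\cap\exp\fu\to\exp\fu$ is a lattice.

We can now prove (ii). By Lemma \ref{rigid}(ii), the image of $\Lambda_C$ has finite index in $\Gamma$. So $R_C\to R$ has image of finite index, and the image of $\Gamma$ is arithmetic by (R4). The kernel is $(\Lambda\cap T)/\overline\Phi$. Now $T$ is virtually abelian and $\Lambda$ preserves a lattice in $V$. By (R2) the kernel is finitely generated and virtually abelian. If $\Phi$ is finite then $T=\overline\Phi$ and the kernel is trivial.

Next let $U_C$ be the kernel of $C\to\GL(V)$. The map $U_C\to U'$ is a lattice on the kernels of $\rho$, by Lemma \ref{integral}, and on the images of $\rho$, as just shown. In particular $U'$ is countable. It is also the limit of the finite dimensional nilpotent Lie algebras $H_0(\fg/F^w)$. So it is finite dimensional and nilpotent. In a nilpotent group, the elements having a power in a given subgroup form a subgroup. Hence $U_C\to U'$ is a lattice.

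Let $A_1$ be the kernel of $A\to\Lambda$. It maps onto $U$ with finite kernel $A_1\cap\Phi$. Since $[A_1,\Phi]\subset A_1\cap\Phi$ and $\Phi$ is finitely generated, $U_C=A_1\cap C$ has finite index in $A_1$. We claim that the composite of $U_C\to U$ with the map $U\to H_0(\fg)$ given by (\ref{themap}) is the map $U_C\to U'$ just considered. To see this, restrict $\gamma$ along $\Phi\times U_C\to A$. The group $U_C$ acts trivially on $\fh$, and $t$ factors through the projection to $\Phi$. So the map of Lemma \ref{small} factors through $\Omega(E\Phi;\fh)^\Phi$ after this restriction. The resulting map $\widetilde B_{hU_C}\to\re\fm\simeq\map(E\Phi,\re\fh)^\Phi$ is then the adjoint of the restriction of $\gamma$, which classifies fibrewise rationalization. This proves the claim, and so $U\to H_0(\fg)$ is a lattice.

By Lemmas \ref{sections} and \ref{cover}, the higher homotopy groups of $B\aut(X)$ are finitely generated. So each $H_n(\fg)=\varprojlim H_n(\fg/F^w)$ is finite dimensional, and it embeds in $H_n(\fg/F^w)$ for large $w$. Thus $\re\fg$ is nilpotent of finite rational type, which proves (i).

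Finally, a lattice induces an isomorphism on homology with trivial rational coefficients, and hence with coefficients in any nilpotent rational module. Comparing the spectral sequences of the universal covers shows that $B\aut_U(X)\to\re\fg$ is a rational homology equivalence. This completes (iii).
\end{proof}

\section{A consequence and a counterexample}\label{sex}

\begin{proof}[Proof of Corollary \ref{corB}]
The continuous cochains $\mathscr C^*(\fg)=\varinjlim\mathscr C^*(\fg/F^w)$ form a Sullivan algebra with realization $\re\fg$. Its minimal model is generated by the dual of $sH_*(\fg)$, which has finite type. So the $\Gamma$-equivariant map $\mathscr C^*(\fg)\to\Omega(\re\fg;\Q)$ is a quasi-isomorphism \cite{BoG}. By Theorem \ref{B2}(iii), $H^*(B\aut(X);\Q)$ is the hypercohomology algebra $H^*(\Gamma;\mathscr C^*(\fg))$.

Since $R$ is reductive, there is an $R$-equivariant choice of cocycles $i\colon H^*(\fg)\to\mathscr C^*(\fg)$. The map $a\otimes b\mapsto i(a)i(b)-i(ab)$ takes values in the coboundaries, so it equals $d\circ h$ for an $R$-equivariant $h$. Thus $i$ is a $\Gamma$-equivariant quasi-isomorphism which is multiplicative up to equivariant homotopy. It induces the required isomorphism of algebras.
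\end{proof}

\begin{ex}
Let $X$ be a principal $SU(2)$-bundle over a finite aspherical complex whose fundamental group $\pi$ has trivial centre. Take $N=1$. Then $Y\simeq S^3$ and $\fh$ is one dimensional, in degree $3$. So $\D$ is the shifted complex of rational cochains of $\pi$, with zero bracket, and $\tau$ is a $4$-cocycle representing the Euler class, up to normalization. Its class is preserved by $\E(X)$, but it need not have an invariant representative. The next proof exploits this.
\end{ex}

\begin{proof}[Proof of Theorem \ref{C}]
\emph{A class which does not extend.} Let $\mathcal H$ be the integral Heisenberg group of Hirsch length $5$. Its quotient by the centre, $\Delta\cong\Z^4$, acts on $\mathcal H$ by conjugation. The homomorphism $(g,h)\mapsto(gh^{-1},[h])$ identifies $\mathcal H\rtimes\Delta$ with $\mathcal H\times\mathcal H$ modulo the diagonal copy of the centre. By Nomizu's theorem \cite{nom}, the fibration $B\mathcal H\to B(\mathcal H\rtimes\Delta)\to B\Delta$ has the Sullivan model
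$$\land(x_1,y_1,x_2,y_2,x_1',y_1',x_2',y_2',z),\qquad dz=\omega-\omega'.$$
Here all generators have cohomological degree $1$, the primed ones come from $B\Delta$, $\omega=x_1y_1+x_2y_2$, and $\omega'=x_1'y_1'+x_2'y_2'$.

The restriction $H^4(\mathcal H\rtimes\Delta;\Q)\to H^4(\mathcal H;\Q)$ is zero. Indeed, write a $4$-cocycle as $z\alpha+\beta$, where $\alpha$ and $\beta$ do not involve $z$. Then $(\omega-\omega')\alpha=0$. Multiplication by a symplectic form in dimension $8$ is injective on $3$-forms, so $\alpha=0$. The restriction of $\beta$ to the fibre is a multiple of $\omega^2=d(z\omega)$.

On the other hand, $e=[z\omega x_1]\in H^4(\mathcal H;\Q)$ is nonzero, as coboundaries do not involve $z$. Moreover,
$$d\bigl(z(\omega+\omega')x_1\bigr)=-\omega'^2x_1.$$
Let $K$ be the $2$-skeleton of the torus $B\Delta$ and let $E\to K$ be the restricted fibration. The form $\omega'^2$ vanishes on $K$, so $e$ extends to a class $\widehat e\in H^4(E;\Q)$.

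\smallskip
\emph{The complex $X$.} A nonzero multiple of $\widehat e$ is the Euler class of a principal $SU(2)$-bundle over the finite complex $E$. Indeed, the successive obstructions to lifting a map to $K(\Z,4)$ along the Postnikov tower of $BSU(2)$ come from classes of $K(\Z,4)$ with finite coefficients. Each such class is killed by precomposing with multiplication by a suitable positive integer.

With $F_2$ the free group of rank two, put
$$P_1=(\mathcal H*\Z)\times F_2,\qquad P_2=F_2\times F_2,\qquad\pi=P_1*P_2.$$
Then $\pi$ has trivial centre and $B\pi$ is a finite complex. Let $\Delta$ act on $\pi$ as above on $\mathcal H$ and trivially on the other factors. The retraction $p\colon\pi\to\mathcal H$ which kills those factors is equivariant. Use it to pull the $SU(2)$-bundle back to the restriction of $B(\pi\rtimes\Delta)\to B\Delta$ over $K$.

The total space fibres over $K$. We define $X$ to be its fibre. It is an $SU(2)$-bundle over $B\pi$, pulled back along $p$, whose Euler class $e_X$ is a nonzero multiple of $p^*e$. The holonomy is a homomorphism $\Delta=\pi_1(K)\to\E(X)$ which lifts $\Delta\to\Out(\pi)$.

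\smallskip
\emph{The group $U$ maps trivially to $\Out(\pi)$.} The groups $P_1$ and $P_2$ are freely indecomposable, not cyclic, and not isomorphic. It is then a standard consequence of the Kurosh theorem that $\Out(\pi)\cong\Aut(P_1)\times\Aut(P_2)$. Since the $P_i$ have trivial centre, the normal subgroup
$$\Theta=\Inn(P_1)\times\Inn(P_2)\cong(\mathcal H*\Z)\times F_2\times F_2\times F_2$$
has trivial centralizer. Its elements change $p$ only by a conjugation, so they lift to $\E(X)$. Hence $\Theta$ normalizes the image $\overline U$ of $U$, and $[\overline U,\Theta]\subset\overline U\cap\Theta$.

Every nontrivial normal subgroup of $\mathcal H*\Z$ or of $F_2$ contains a nonabelian free group. So all four projections of $\overline U\cap\Theta$ are trivial. Therefore $\overline U$ centralizes $\Theta$, and $\overline U=1$.

\smallskip
\emph{Conclusion.} Write $B_U=B\aut_U(X)$, and suppose that there is a zigzag as in the statement. Let $\Pi=\pi\rtimes\Delta$ act on it through $\Delta\to\E(X)/U$. The fixed point gives a homomorphism
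$$\epsilon\colon H^*((B_U)_{h\Pi};\Q)\longrightarrow H^*(\Pi;\Q),$$
compatible with restriction to subgroups of $\Pi$. The subgroup $\pi$ acts trivially, and for it $\epsilon$ is the restriction from $B_U\times B\pi$ to $B\pi$.

The map $(B_U)_{h\Delta}\to B\aut(X)$ classifies a fibration with fibre $X$. Since $\overline U=1$, its holonomy in $\Out(\pi)$ factors through $\Delta$. As $B\aut(B\pi)\simeq B\Out(\pi)$, its fibrewise first Postnikov section is $(B_U)_{h\Pi}$. Over this space the total space is a fibration with fibre $S^3$. It is orientable, because the holonomy fixes the nonzero class $e_X$. Its Euler class $\widetilde e$ restricts to $e_X$ on $B\pi$, and hence so does $\epsilon(\widetilde e)\in H^4(\Pi;\Q)$. Restricting $\epsilon(\widetilde e)$ to $\mathcal H\rtimes\Delta$, we find that a nonzero multiple of $e$ extends to this group. This contradicts the first step.
\end{proof}

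\begin{thebibliography}{99}\small

\bibitem{BG} O. Baues and F. Grunewald, Automorphism groups of polycyclic-by-finite groups and arithmetic groups, \emph{Publ. Math. IH\'ES} 104 (2006).

\bibitem{ber1} A. Berglund, Rational homotopy theory of mapping spaces via Lie theory for $L_\infty$-algebras, \emph{Homology Homotopy Appl.} 17 (2015).

\bibitem{ber2} A. Berglund, Rational models for automorphisms of fiber bundles, \emph{Doc. Math.} 25 (2020).

\bibitem{BS} A. Berglund and R. Stoll, Equivariant algebraic models for relative self-equivalences and block diffeomorphisms, arXiv:2501.01865.

\bibitem{BZ} A. Berglund and T. Zeman, Algebraic models for classifying spaces of fibrations, arXiv:2203.02462.

\bibitem{bor} A. Borel, Density and maximality of arithmetic subgroups, \emph{J. Reine Angew. Math.} 224 (1966).

\bibitem{BoG} A. K. Bousfield and V. K. A. M. Gugenheim, \emph{On PL de Rham theory and rational homotopy type}, Mem. Amer. Math. Soc. 179, 1976.

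\bibitem{BK} A. K. Bousfield and D. M. Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem{BFMT} U. Buijs, Y. F\'elix, A. Murillo and D. Tanr\'e, \emph{Lie models in topology}, Progress in Math. 335, Birkh\"auser, 2020.

\bibitem{DR} V. Dolgushev and C. Rogers, A version of the Goldman--Millson theorem for filtered $L_\infty$-algebras, \emph{J. Algebra} 430 (2015).

\bibitem{DZ} E. Dror and A. Zabrodsky, Unipotency and nilpotency in homotopy equivalences, \emph{Topology} 18 (1979).

\bibitem{FFM} Y. F\'elix, M. Fuentes and A. Murillo, Lie models of homotopy automorphism monoids and classifying fibrations, arXiv:2103.06543.

\bibitem{FFM2} Y. F\'elix, M. Fuentes and A. Murillo, A Lie characterization of the Bousfield--Kan $\Q$-completion and $\Q$-good spaces, arXiv:2407.02812.

\bibitem{FFM3} Y. F\'elix, M. Fuentes and A. Murillo, Realization of Lie algebras of derivations and moduli spaces of some rational homotopy types, arXiv preprint, 2022.

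\bibitem{get} E. Getzler, Lie theory for nilpotent $L_\infty$-algebras, \emph{Ann. of Math.} 170 (2009).

\bibitem{gol} S. Goldman, The torsion of automorphisms of nilpotent spaces, arXiv:2601.14988.

\bibitem{GHT} A. G\'omez-Tato, S. Halperin and D. Tanr\'e, Rational homotopy theory for non-simply connected spaces, \emph{Trans. Amer. Math. Soc.} 352 (2000).

\bibitem{hil} P. Hilton, On $G$-spaces, \emph{Bol. Soc. Brasil. Mat.} 7 (1976).

\bibitem{HMR} P. Hilton, G. Mislin and J. Roitberg, \emph{Localization of nilpotent groups and spaces}, North-Holland, 1975.

\bibitem{hin} V. Hinich, Descent of Deligne groupoids, \emph{Int. Math. Res. Not.} (1997).

\bibitem{laz1} A. Lazarev, Maurer--Cartan moduli and models for function spaces, \emph{Adv. Math.} 235 (2013).

\bibitem{laz2} A. Lazarev, Models for classifying spaces and derived deformation theory, \emph{Proc. London Math. Soc.} 109 (2014).

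\bibitem{may} J. P. May, \emph{Classifying spaces and fibrations}, Mem. Amer. Math. Soc. 155, 1975.

\bibitem{mol} J. M. M\o ller, Nilpotent spaces of sections, \emph{Trans. Amer. Math. Soc.} 303 (1987).

\bibitem{nom} K. Nomizu, On the cohomology of compact homogeneous spaces of nilpotent Lie groups, \emph{Ann. of Math.} 59 (1954).

\bibitem{SS} M. Schlessinger and J. Stasheff, Deformation theory and rational homotopy type, arXiv:1211.1647.

\bibitem{seg} D. Segal, \emph{Polycyclic groups}, Cambridge University Press, 1983.

\bibitem{sta} J. Stasheff, A classification theorem for fibre spaces, \emph{Topology} 2 (1963).

\bibitem{sul} D. Sullivan, Infinitesimal computations in topology, \emph{Publ. Math. IH\'ES} 47 (1977).

\bibitem{tan} D. Tanr\'e, \emph{Homotopie rationnelle: mod\`eles de Chen, Quillen, Sullivan}, Lecture Notes in Math. 1025, Springer, 1983.

\end{thebibliography}

\end{document}
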